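\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Making revealed-lottery equilibria simple to verify}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Zhang (2025) show that when students agree on the ranking of schools
and can list only a few, disclosing the tie-breaking lottery leads to a unique
equilibrium outcome described by cutoffs. This paper gives a simpler proof.
Treating the $k$ best schools as a single school yields each cutoff directly,
with no recursion. One counting lemma then gives existence and uniqueness, with
or without neighborhood priority. The proof covers all mixed strategies and
applies to every stable mechanism.
\end{abstract}

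\section{Introduction}

A student who can list only a few schools needs to know which are within reach.
\citet{HZ} (HZ hereafter) show that disclosing the lottery can settle this
question. In their models, students share a ranking of schools and submit short
lists to the deferred acceptance (DA) mechanism. Their main theorem
(Proposition~3) allows for neighborhood priority. It says that if students learn
their own lottery numbers and the numbers drawn in each neighborhood, then in
equilibrium everyone attends the best school that a vector of cutoffs allows.

HZ compute these cutoffs recursively. Each one is found from the previous one by
counting the students between the two, subtracting those who leave for better
neighborhood schools, and adding those who enter by neighborhood priority. This
paper avoids that accounting. To see how, consider six students and three
schools, each with two seats and one neighborhood student. The two best schools
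have four seats in total. Two belong to their neighborhood students, and the
other two go to the best lottery numbers among the remaining four students. This
gives the second cutoff without any reference to the first.

The same device defines every cutoff and assigns each student a \emph{target}
school. All the incentive arguments then rest on one observation: a school can
reject a student whose target it is only by admitting a student with a better
target. No case distinction among schools is needed, and the model without
neighborhoods needs no proof of its own. The argument is self-contained and
never traces the steps of DA.

\paragraph{Related literature}
The models, which build on \citet{ACY}, and the results are due to HZ. So is the
plan of proceeding from the best school downward. Our cutoff equation is a sum
of theirs, and their formula for a continuum of students already has the pooled
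form. The description of stable matchings by cutoffs is standard \citep{AL}.

Removing mutually best pairs one after another is a familiar way to prove that a
stable matching is unique \citep{Eeckhout,CCP}. Uniqueness of the equilibrium
outcome requires more, since constrained DA can have unstable equilibria
\citep{HK}. The closest result is in \citet[Section~3.1]{GMM}. They show that
the Nash equilibrium outcome is unique when every submarket has a mutually best
pair, which includes our market if the whole lottery is public. Their argument
by removal takes only a few lines, but it assumes complete information and gives
no cutoffs. Like that of HZ, it leaves implicit why the lists of removed
students cannot obstruct a later student's deviation. Such students can in fact
move (Example~\ref{ex}). We handle this with an induction on rejections,
patterned on the optimality proof of \citet{GS}. \citet{FRY} likewise combine
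induction with stability for reported preferences, in one-to-one markets where
proposers are truthful and receivers are strategic.

Finally, the common ranking matters: \citet{NW} show that without it, disclosure
can lower the match rate.

\section{Two models and one proof}

\subsection{Common priority model}

There are $n$ students and $m$ schools $s_1,\dots,s_m$. School $s_k$ has
$q_k\ge1$ seats. Write $Q_k=q_1+\dots+q_k$ and $Q_0=0$, and assume $Q_m=n$. Each
student privately observes a utility vector with $v_1>\dots>v_m$. These vectors
are drawn independently from a common distribution with finite support. Being
unmatched is worse than attending any school.\footnote{HZ use this implicitly.
Without it, students headed for $s_m$ need not apply anywhere.} A lottery $\pi$,
uniform and independent of utilities, gives the students distinct numbers from
$1$ to $n$. One student \emph{outranks} another at a school if he has higher
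priority there. In this subsection, the smaller number has higher priority at
every school.

Each student submits a list of at most $\ell$ schools, where $1\le\ell<m$, and
student-proposing DA is run. A list ranks $s_k$ \emph{essentially highest} if it
contains $s_k$ and places no worse school above it. We say that $s_k$
\emph{rejects} a student if he lists $s_k$ but is admitted neither to $s_k$ nor
to a school he lists above it. The only property of DA that we use is stability
for the submitted lists \citep{GS}:
\begin{quote}
(S)\quad If $s_k$ rejects a student, then it admits $q_k$ students who outrank
him there.
\end{quote}
This holds because a school turns an applicant away only when it holds $q_k$
better ones, and it replaces them only with still better ones.

Under the \textbf{Reveal policy}, each student sees his own number before
choosing a list. Under the \textbf{Cover policy}, he does not. The solution
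concept is Bayesian Nash equilibrium (BNE), in pure or mixed strategies. The
first result combines Lemma~1 and Proposition~1 of HZ. We obtain it in the next
subsection as a special case of the main theorem.

\begin{proposition}\label{p:reveal}
Under the Reveal policy, a BNE exists. In every BNE, a student with
$Q_{k-1}<\pi(i)\le Q_k$ ranks $s_k$ essentially highest and is admitted to it.
The matching is that of DA with complete truthful lists, and each student,
whatever his utilities, attends $s_k$ with probability $q_k/n$.
\end{proposition}

For comparison, we also record Proposition~2 of HZ, with their argument.

\begin{proposition}\label{p:cover}
Under the Cover policy, in every symmetric BNE:\\
(1) With positive probability, at least $m-\ell$ schools are empty, and at least
as many students are unmatched as these schools have seats.\\
(2) Given his utilities, each student is unmatched with positive probability.\\
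(3) Ex ante, all students have the same random assignment, and it is first-order
stochastically dominated by the one under the Reveal policy.
\end{proposition}

\begin{proof}
Fix a student $i$, his utilities, and a list he may submit. With positive
probability, everyone has these utilities and submits this list, and $\pi(i)=n$.
The unlisted schools are then empty, which gives (1). Someone is rejected by all
the listed schools, so by (S) none of them admits $i$. This gives (2). By
symmetry, all students attend $s_k$ with the same ex-ante probability $p_k$.
Since $np_k\le q_k$ for all $k$, and $\sum_kp_k<1$ by (2), we have (3).
\end{proof}

\subsection{Neighborhood priority model}

Now each school $s_k$ has a neighborhood $I_k$ of $n_k$ students, with
$0\le n_k<q_k$. Neighborhoods are disjoint. At $s_k$, members of $I_k$ outrank
everyone else, and the lottery breaks the remaining ties. Under the
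\textbf{RevealMore policy}, each student sees his own number, and the counts
$n_k^\pi(x)=|\{i\in I_k:\pi(i)\le x\}|$ are published for all $k$ and $x$.

Pool the $k$ best schools, and open the pool to their neighborhoods and to all
numbers up to $x$. The students who can enter form the set
\[
T_k(x)=I_1\cup\dots\cup I_k\cup\{i:\pi(i)\le x\}.
\]
The \emph{cutoff} $x_k$ is the largest $x\in\{0,\dots,n\}$ with
$|T_k(x)|\le Q_k$. A student's \emph{target} is the best school $s_k$ such that
$i\in I_k$ or $\pi(i)\le x_k$. Let $A_k$ be the set of students with target
$s_k$. Every student knows his target, because
$|T_k(x)|=x+\sum_{j\le k}[n_j-n_j^\pi(x)]$ is public.

\begin{lemma}\label{l}
For every lottery:\\
(1) $0<x_1<\dots<x_m=n$, and $|A_k|=q_k$ for all $k$.\\
(2) Let $a\in A_k$, and take any profile of lists. If $s_k$ rejects $a$ or
someone who outranks $a$ there, then $s_k$ admits a student who outranks $a$
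there and has a better target.
\end{lemma}

\begin{proof}
(1) As $x$ goes from $0$ to $n$, $|T_k(x)|$ climbs from below $Q_k$ to $n$ in
steps of at most one. So $|T_k(x_k)|=Q_k$, and $x_m=n$. With $x_0=0$, we have
$|T_k(x_{k-1})|\le Q_{k-1}+n_k<Q_k$, so $x_{k-1}<x_k$. Hence
$T_k(x_k)=A_1\cup\dots\cup A_k$, and $|A_k|=Q_k-Q_{k-1}$.

(2) By (S), $s_k$ admits $q_k$ students who outrank $a$. Like $a$, each belongs
to $I_k$ or has a number at most $x_k$, so his target is $s_k$ or better. Only
$q_k-1$ students other than $a$ have target $s_k$.
\end{proof}

We can now prove the main theorem.

\begin{proposition}\label{p:main}
Under the RevealMore policy:\\
(1) Every strategy profile in which students rank their targets essentially
highest is a BNE.\\
(2) In every BNE, for all realized utilities and lotteries, every student is
admitted to his target. In particular, the BNE is unique if $\ell=1$.\\
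(3) In every BNE, each $i\in A_k$ with $\pi(i)\le x_k$ ranks $s_k$ essentially
highest.
\end{proposition}

\begin{proof}
(1) Suppose that the students in $A_1,\dots,A_k$ rank their targets essentially
highest. Whatever the others list, $A_j$ fills $s_j$ for $j=1,\dots,k$ in turn:
the students with better targets fill the better schools, so by
Lemma~\ref{l}, $s_j$ rejects no member of $A_j$. Thus everyone obtains his
target, and a student who deviates still finds all better schools filled by
others.

(2) Fix a BNE. We show by induction on $k$ that, at every lottery and profile of
lists that occur together with positive probability,
\begin{itemize}
\item[(a$_k$)] $s_k$ rejects no member of $A_k$, even if one student with target
$s_k$ or worse changes his list;
\item[(b$_k$)] $A_k$ fills $s_k$.
\end{itemize}
Assume both for all $j<k$, and suppose that $s_k$ rejects some $a\in A_k$ after
such a change. By Lemma~\ref{l}, it admits a student $b$ who outranks $a$ and
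has a better target $s_j$. The list of $b$ is unchanged. It contains $s_j$ by
(b$_j$), and $s_j$ does not reject him by (a$_j$). So he lists $s_k$ above
$s_j$. Before the change he was admitted to $s_j$, so $s_k$ rejected him. By
Lemma~\ref{l} again, $s_k$ admitted a student with a better target before the
change, contrary to the induction hypothesis. This proves (a$_k$).

By (a$_k$), a student who sees that his target is $s_k$ obtains it for sure by
listing it alone. In equilibrium he never does better, because the better
schools are filled by others. So he must obtain $s_k$ with probability one,
which is (b$_k$).

(3) Let $j>k$. Since $n_j<q_j$, some $a\in A_j$ lies outside $I_j$. As
$\pi(i)\le x_k<\pi(a)$, student $i$ outranks $a$ at $s_j$. By part (2) and
Lemma~\ref{l}, $s_j$ does not reject $i$. So he does not list it above $s_k$.
\end{proof}

Proposition~\ref{p:reveal} is the case of empty neighborhoods. The published
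counts are then all zero, $x_k=Q_k$, and part (3) applies to every student.
Complete truthful lists give the same matching, because they rank targets
essentially highest and the proof of part (1) does not use $\ell$. The
probabilities $q_k/n$ follow from the uniformity of the lottery.

Our cutoffs are those of HZ: their recursive equation for $s_k$ is
$|T_k(x)|-|T_{k-1}(x_{k-1})|=q_k$, and when it has several solutions, all give
the same targets. Our statement differs from their printed one in three ways.
First, the cutoffs increase, as their intervals $(x_{k-1},x_k]$ require,
although the inequalities are printed the other way. Second, a student in such
an interval whose neighborhood school is better than $s_k$ attends that school,
as in their proof. Third, when $\ell\ge2$, uniqueness must refer to the outcome.
Schools listed below the target are irrelevant, and the next example shows that
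the condition $\pi(i)\le x_k$ in part (3) cannot be dropped.

\begin{example}\label{ex}
Take six students and three schools with two seats each. Let $I_k=\{k\}$ for
$k=1,2,3$, and let $\ell=2$. Everyone lists only his target, except on the
public event $\pi(1)=6$. On that event, student $1$ lists $(s_2,s_1)$ and the
two members of $A_3$ list $(s_2,s_3)$.

On that event, the four members of $A_2\cup A_3$ list $s_2$ first and outrank
student $1$ there. Even if one of them deviates, $s_2$ rejects student $1$, and
$A_1$ fills $s_1$. From $s_2$ onward, the proof of part (1) applies unchanged.
So this is a BNE in which student $1$ does not rank his target $s_1$ highest.

If the members of $A_3$ list only $s_3$, the matching is the same. But now a
member of $A_2$ who switches to $s_1$ frees a seat at $s_2$, student $1$ takes
it, and the deviator obtains $s_1$. A student who is admitted to his target
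therefore cannot simply be deleted from the game. This is why the induction
carries (a$_k$) along with (b$_k$).
\end{example}

\section{Conclusion}

The equilibrium under a revealed lottery follows from pooling the best schools
and counting their seats. The proof of Proposition~\ref{p:main} uses only (S)
about the mechanism, and only that each student knows his target about the
information. The result therefore holds for every mechanism that is stable for
the submitted lists. It also holds if a district publishes just the cutoffs
$x_1,\dots,x_{m-1}$ in place of the full neighborhood counts.

\end{document}
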